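# Exact direct detection floors for higgsino dark matter in the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first GAMBIT fits found that light, under-abundant higgsinos fit the MSSM7 best, and that the sampled chargino co-annihilation regions are within reach of direct detection. We prove a lower bound on the scattering rate that requires no sampling. A single mixing parameter $\kappa$ sets the scale of the tree-level $Z$ and Higgs couplings of the lightest neutralino, and we bound it from below in terms of the two lightest neutralino masses $m_{1,2}$. The bound holds to all orders in $m_Z$, for any gaugino masses and CP phases, and its coefficients are optimal. For a neutralino that is at least half higgsino it gives $\kappa\ge(m_2-m_1)/(m_2+m_1)$, up to an explicit maximum splitting. No interference between Higgs bosons can lower the resulting spin-dependent floor. For $m_1\ge200$ GeV, $\tan\beta\ge10$, heavy additional Higgs bosons and at least the thermal higgsino abundance, the LZ limit implies $m_2-m_1<2.9\ \mathrm{GeV}\,(\mathrm{TeV}/m_1)^{1/2}$ for all gaugino masses and phases.

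## 1 Introduction

A light higgsino is one of the simplest dark matter (DM) candidates in the Minimal Supersymmetric Standard Model (MSSM). In the GAMBIT global fits [1,2] it provides the best fit of the seven-parameter MSSM7. That point lies in the chargino co-annihilation region, defined in [2] by a higgsino fraction of at least 50%. The fits also indicated that future direct searches would cover the preferred part of this region. A statement based on samples, however, cannot rule out narrow cancellations, and it does not extend beyond the model that was scanned.

The LZ limits [3] have since constrained this scenario strongly. The closest earlier work is by Martin [4,5], who obtained numerical upper limits on the higgsino mass splittings for real parameters, two fixed gaugino mass ratios and decoupled heavy Higgs bosons. He also showed, at leading order in $m_Z$, that opposite-sign gaugino masses cannot make the couplings vanish. He left interference from additional Higgs bosons as a possible way around the limits. More recent scans cover positive gaugino masses [6,7], and opposite signs for a 1.1 TeV higgsino [8]. Blind spots were classified in [9,10], the correlation between spin-independent (SI) and spin-dependent (SD) scattering was studied in [11], and CP phases were treated for heavy gauginos in [12].

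Here we derive a bound that needs no expansion in $m_Z$ and no assumption on the sizes, signs or phases of the gaugino masses. It therefore covers the four models of [1] as well as the general MSSM. We do not perform a new global fit, and we do not revisit the stop and stau co-annihilation results of [1].

We take $\tan\beta>1$ and write $S=\sin2\beta$, $C=\cos2\beta$. By a field redefinition we choose $\mu>0$, leaving $M_1$ and $M_2$ complex. In the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$ the neutralino mass matrix is

$$
\mathcal M=\begin{pmatrix}\mathrm{diag}(M_1,M_2)&w\,e^T\\ e\,w^T&K\end{pmatrix},\quad
K=\begin{pmatrix}0&-\mu\\-\mu&0\end{pmatrix},\quad
w=m_Z\begin{pmatrix}-s_W\\c_W\end{pmatrix},\quad
e=\begin{pmatrix}\cos\beta\\-\sin\beta\end{pmatrix}. \tag{1}
$$

Its singular values are $m_1\le m_2\le m_3\le m_4$, and $\Delta=m_2-m_1$. The lightest state has higgsino fraction $P=|N_{13}|^2+|N_{14}|^2$, where $N$ is the mixing matrix. We assume $m_1>0$ and $P>0$.

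All masses and couplings are at tree level. We include $Z$ and Higgs exchange at zero momentum transfer and neglect squark exchange. For SI scattering only, we use the alignment limit of the Higgs sector.

The numerical inputs are as follows.

- The scalar nucleon form factors, summed over up-type and down-type quarks including heavy flavours, are $F_u=F_d=0.15$, with $F=F_u+F_d$.
- The proton spin fractions are $(\Delta_u,\Delta_d,\Delta_s)=(0.842,-0.427,-0.085)$, as in [2].
- We use $v=246.2$ GeV, $m_h=125.1$ GeV and $s_W^2=0.231$.
- With $\xi$ the neutralino fraction of the DM, we use the high-mass form of the LZ limit given in [5],

$$
\xi\,\sigma_{\rm SI}<3\times10^{-47}\ \mathrm{cm}^2\,(m_1/\mathrm{TeV}). \tag{2}
$$

## 2 Results

We define

$$
\kappa=\frac{|N_{13}|^2-|N_{14}|^2}{|C|},\qquad
B=\sum_{a=1,2}\frac{w_a^2}{|M_a|^2-m_1^2},\qquad b=\frac{B}{1+B}. \tag{3}
$$

If either $|M_a|\le m_1$, we set $b=1$ instead. In all cases $0<b\le1$. The SD neutron and SI cross-sections are

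$$
\sigma_{\rm SD}^n\simeq3.1\times10^{-38}\ \mathrm{cm}^2\;C^2\kappa^2,\qquad
\sigma_{\rm SI}\simeq9.6\times10^{-48}\ \mathrm{cm}^2\left[\frac{2\kappa\,(m_1+\eta\rho\mu)}{\mathrm{GeV}}\right]^2. \tag{4}
$$

Here $\eta\in[-1,1]$ depends on the phases, and

$$
\rho=S+|C|\,\frac{m_h^2}{m_H^2}\,\frac{F_d\tan\beta-F_u\cot\beta}{F}. \tag{5}
$$

Our main result is that, for all complex $M_1$ and $M_2$,

$$
\boxed{\ \kappa\ \ge\ P\left[\frac{m_2-m_1}{m_2+m_1}+\frac{m_1}{m_2}\,\frac{1-S}{2}\,b\right].\ } \tag{6}
$$

The first term ties the scattering rate to the mass splitting. The second keeps it non-zero when the splitting is tuned away.

In the chargino co-annihilation region the higgsino fraction can be eliminated. Let

$$
y=\sqrt{2(1+S)}\,\frac{m_1}{s_Wm_Z},\qquad \Delta_*=\frac{(1-S)\,m_1}{3+y},\qquad \tilde\Delta=\min(\Delta,\Delta_*).
$$

Then

$$
\boxed{\ \kappa\ \ge\ \frac{\tilde\Delta}{2m_1+\tilde\Delta}\qquad\text{whenever }P\ge\tfrac12.\ } \tag{7}
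$$

For $m_1\ge200$ GeV and $\tan\beta\ge10$, we have $\Delta_*>15.8$ GeV. We first derive Eqs. (4)–(7) and then apply them.

**A variational inequality.** Let $e'=\partial e/\partial\beta=(-\sin\beta,-\cos\beta)^T$. The vectors $e,e'$ are orthonormal, and

$$
Ke=\mu(Se+Ce'),\qquad Ke'=\mu(Ce-Se').
$$

The unit vector $z_1$ with components $N_{1j}^*$ obeys $\mathcal Mz_1=m_1z_1^*$. We split it into a gaugino part $\lambda$ and a higgsino part $\psi=te+re'$, and set

$$
G=w^T\lambda,\qquad q=|t|^2/P,\qquad\text{where }P=|t|^2+|r|^2 .
$$

The Hermitian matrix $A=\mathcal M^\dagger\mathcal M-m_1^2$ annihilates $z_1$, and its other eigenvalues are at least $m_2^2-m_1^2$. Any vector $z$ therefore satisfies Eckart's inequality [13],

$$
z^\dagger Az\ge(m_2^2-m_1^2)\min_{\alpha\in\mathbb C}|z-\alpha z_1|^2 .
$$

We choose $z=(u,e')$, whose higgsino part does not mix with the gauginos. Dropping the gaugino components gives

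$$
|z-\alpha z_1|^2\ge|e'-\alpha\psi|^2\ge1-|r|^2/P=q,
$$

while direct multiplication gives

$$
z^\dagger Az=\sum_a(|M_a|^2-m_1^2)|u_a|^2+|w^Tu+\mu C|^2+\mu^2S^2-m_1^2 .
$$

If both $|M_a|>m_1$, take $u_a=-\mu Cw_a/[(1+B)(|M_a|^2-m_1^2)]$. The two $u$-dependent terms then add up to $\mu^2C^2(1-b)$. If some $|M_a|\le m_1$, take $u_a=-\mu C/w_a$ for that gaugino and zero for the other. Those terms are then at most zero. In both cases

$$
\mu^2-m_1^2\ \ge\ b\,\mu^2C^2+q\,(m_2^2-m_1^2). \tag{8}
$$

In particular $m_1<\mu$.

**The couplings.** The higgsino rows of $\mathcal Mz_1=m_1z_1^*$ read $K\psi+Ge=m_1\psi^*$. Applying $K$, and using $K^2=\mu^2$ together with the conjugate equation, gives $(m_1^2-\mu^2)\psi=m_1G^*e+GKe$. Hence

$$
t=-\frac{m_1G^*+\mu SG}{\mu^2-m_1^2},\qquad r=-\frac{\mu CG}{\mu^2-m_1^2}. \tag{9}
$$

Since $P>0$, we have $G\ne0$, and we define $\eta=\mathrm{Re}(G^2)/|G|^2$. Substituting Eq. (9),

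$$
|N_{13}|^2-|N_{14}|^2=C(|t|^2-|r|^2)-2S\,\mathrm{Re}(tr^*)=-\frac{C\,|G|^2}{\mu^2-m_1^2}.
$$

As $C<0$, this means $\kappa=|G|^2/(\mu^2-m_1^2)$.

In the alignment limit the Higgs fields enter through $v\to v+h$ and $\beta\to\beta+H/v$. Differentiating Eq. (1), with $w\propto v$, gives the scalar couplings in $\mathcal L=-\frac12(c_hh+c_HH)\bar\chi\chi$:

$$
c_h=\frac2v\mathrm{Re}(Gt)=-\frac{2\kappa}{v}(m_1+\eta S\mu),\qquad
c_H=\frac2v\mathrm{Re}(Gr)=\frac{2\kappa}{v}\,\eta\mu|C| .
$$

The corresponding nucleon couplings are $Fm_N/v$ and $(F_u\cot\beta-F_d\tan\beta)\,m_N/v$. With $m_r$ the reduced mass, the standard Majorana cross-sections (see e.g. [7]) become

$$
\sigma_{\rm SI}=\frac{m_r^2m_N^2F^2}{\pi v^4m_h^4}\,[2\kappa(m_1+\eta\rho\mu)]^2,\qquad
\sigma^n_{\rm SD}=\frac{3G_F^2m_r^2}{2\pi}(\Delta_d-\Delta_u-\Delta_s)^2C^2\kappa^2 .
$$

Setting $m_r\simeq m_N$ gives Eq. (4). For $\eta=-1$, the factor $m_1+\eta\rho\mu$ reproduces the SI blind spots of [9,10].

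**Proof of Eq. (6).** Let $k=\kappa/P$ and $D=\mu^2+m_1^2+2\eta Sm_1\mu$, which is positive. Equation (9) gives $P=|G|^2D/(\mu^2-m_1^2)^2$, and therefore

$$
k=\frac{\mu^2-m_1^2}{D},\qquad 1-k=\frac{2m_1(m_1+\eta S\mu)}{D},\qquad 1-q=\frac{\mu^2C^2}{D}. \tag{10}
$$

Since $m_1<\mu$, we have $D\le2\mu^2(1+S)$. Since $\eta^2\le1$, we have $qD=D-\mu^2C^2\ge(m_1+\eta S\mu)^2$. These two facts give

$$
1-q\ge\frac{1-S}{2},\qquad \frac qD\ge\frac{(1-k)^2}{4m_1^2}. \tag{11}
$$

Put $k_0=(m_2-m_1)/(m_2+m_1)$, so that $(m_2^2-m_1^2)/4m_1^2=k_0/(1-k_0)^2$. Dividing Eq. (8) by $D$ and using Eq. (11),

$$
k\ \ge\ \frac{1-S}{2}\,b+k_0\left(\frac{1-k}{1-k_0}\right)^2. \tag{12}
$$

Applying $x^2\ge2x-1$ to the last factor yields

$$
(k-k_0)\,\frac{1+k_0}{1-k_0}\ \ge\ \frac{1-S}{2}\,b .
$$

Because $(1+k_0)/(1-k_0)=m_2/m_1$, this is Eq. (6). Equation (8), and hence Eq. (6), also holds with $m_2$ replaced by any value between $m_1$ and $m_2$.

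Neither coefficient in Eq. (6) can be increased. For real $M_{1,2}>\mu$, Eqs. (2.4), (2.12) and (2.13) of [5] combine at order $m_Z^2$ to give

$$
\kappa=\frac{\Delta}{2\mu}+\frac{1-S}{2}\,B .
$$

The ratio of the two sides of Eq. (6) thus tends to one when $\mu$, $M_1$ and $M_2$ are scaled up together. This leading-order relation is implicit in Martin's work. The new statement is that it survives as an inequality at arbitrary mixing and for arbitrary phases.

**Proof of Eq. (7).** Let $\varphi=(1-P)/P\le1$, and suppose first that both $|M_a|>m_1$. The gaugino rows, $M_a\lambda_a+w_at=m_1\lambda_a^*$, imply

$$
|\lambda_a|\le\frac{|w_a||t|}{|M_a|-m_1}.
$$

Denote the two terms of $B$ by $B_a$. From $(|M_a|+m_1)^2\le2(|M_a|^2+m_1^2)$ we obtain

$$
\frac{w_a^2}{(|M_a|-m_1)^2}\le2B_a+\frac{4m_1^2B_a^2}{w_a^2}.
$$

We sum over $a$, using $|w_a|\ge s_Wm_Z$ and $q\le(1+S)/2$ from Eq. (11):

$$
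\varphi\le(1+S)B+(yB)^2 . \tag{13}
$$

It follows that $\varphi\le(1+S+y)B$. For $yB<1$ this comes from Eq. (13), and otherwise from $\varphi\le1$. Hence

$$
\varphi/b=\varphi/B+\varphi\le2+S+y .
$$

The same bound on $\varphi/b$ is trivial when $b=1$.

Now use Eq. (6) with $m_2$ replaced by $\tilde m=m_1+\tilde\Delta$, and write $\tilde k=\tilde\Delta/(2m_1+\tilde\Delta)$. Since $P=1/(1+\varphi)$, the claim $\kappa\ge\tilde k$ follows if

$$
2\tilde k\,\frac{\tilde m}{m_1}\,(2+S+y)\le1-S .
$$

Let $d=\tilde\Delta/m_1\le(1-S)/(3+y)$. Then $2\tilde k\,\tilde m/m_1=d(1+\tilde k)\le d(1+d/2)$, and

$$
d\left(1+\tfrac d2\right)(2+S+y)\le d\left(2+S+y+\tfrac{1-S}{2}\right)\le d\,(3+y)\le1-S .
$$

This proves Eq. (7).

**Controlling the SI amplitude.** To use Eq. (4) we need either an upper bound on $\mu/m_1$ or the sign of $\eta$. For $P\ge\frac12$,

$$
\mu\le m_1+m_Z,\qquad \frac{m_1^2}{\mu^2}\ge1-4(1+S)\kappa . \tag{14}
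$$

For the first bound, $D\le(\mu+m_1)^2$ and $|G|^2\le m_Z^2(1-P)$ give $P(\mu-m_1)^2\le m_Z^2(1-P)$. The second follows from Eq. (10), with $D\le2\mu^2(1+S)$ and $k\le2\kappa$.

If $M_1$, $M_2$ and $\mu$ are real and larger than $m_Z$, then $\eta=1$. To see this, note that the gaugino block is positive and that its Schur complement has determinant

$$
-\mu^2+\mu S\sum_aw_a^2/M_a<0 .
$$

So $\mathcal M$ has exactly one negative eigenvalue. This is at most $-\mu$, the lowest eigenvalue of $K$. Since $m_1<\mu$, the number $-m_1$ is not an eigenvalue, so $z_1$ and $G$ are real.

**Limits on the chargino co-annihilation region.** We now take $P\ge\frac12$ and $200\ \mathrm{GeV}\le m_1\le1.1$ TeV, and assume

$$
\xi\ge(m_1/1.1\ \mathrm{TeV})^2 . \tag{15}
$$

The right-hand side is the approximate thermal abundance of a pure higgsino [14]. Equation (15) is a hypothesis. It holds at the chargino co-annihilation and $A/H$-funnel best-fit points of [2], but a strong resonance, further co-annihilation channels or a large wino admixture can violate it.

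Equations (2), (4) and (15) give

$$
2\kappa\,|m_1+\eta\rho\mu|<X\equiv1.95\ \mathrm{GeV}\,(\mathrm{TeV}/m_1)^{1/2},\qquad \frac{X}{2m_1}\lesssim0.0109 .
$$

If $1+\eta\rho\mu/m_1\ge R>0$, then $\kappa<X/(2m_1R)$, and Eq. (7) gives $\tilde\Delta<X/[R(1-\kappa)]$. Whenever this is below $\Delta_*$, we have $\tilde\Delta=\Delta$, and so

$$
m_2-m_1<c\,(\mathrm{TeV}/m_1)^{1/2}, \tag{16}
$$

with $c$ given in Table 1.

For real, positive gaugino masses above $m_Z$, we have $\eta=1$ and may take $R=1$ for any $m_H$. For arbitrary phases we require $m_H\ge300\ \mathrm{GeV}\sqrt{\tan\beta}$, which is close to the LHC limits quoted in [6]. This gives $0\le\rho\le S+0.087$. The first bound in Eq. (14), $\mu/m_1\le1.456$, then gives a preliminary limit on $\kappa$. The second turns this into a tighter limit on $\mu/m_1$, which fixes $R$. Every step is weakest at $m_1=200$ GeV and at the smallest $\tan\beta$, so the tabulated values hold throughout each range.

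| | Real $M_{1,2}>m_Z$, $\tan\beta\ge3$ | Any $M_{1,2}$, $\tan\beta\ge10$ | Any $M_{1,2}$, $\tan\beta\ge5$ |
|---|---|---|---|
| $S\le$ | 0.6 | 0.20 | 0.385 |
| $\rho\le$ | not needed | 0.29 | 0.48 |
| preliminary $\kappa<$ | not needed | 0.019 | 0.037 |
| $\mu/m_1\le$ | not needed | 1.05 | 1.13 |
| $R$ | 1 | 0.69 | 0.45 |
| final $\kappa<$ | 0.011 | 0.016 | 0.025 |
| $\Delta_*>$ | 7.1 GeV | 15.8 GeV | 11.6 GeV |
| $c$ | **2.0 GeV** | **2.9 GeV** | **4.5 GeV** |

*Table 1: The coefficient $c$ in Eq. (16), with the intermediate bounds. The last two columns assume $m_H\ge300\ \mathrm{GeV}\sqrt{\tan\beta}$.*

Allowing arbitrary signs and phases thus weakens the limit by less than 50% for $\tan\beta\ge10$.

As an illustration, the MSSM7 best-fit point has positive gaugino masses, $m_1=258.9$ GeV, $\Delta=3.8$ GeV, $\tan\beta=46.6$ and $\xi=0.067$ [2]. Treating these loop-corrected masses as tree-level ones, Eq. (7) and $\rho\ge S$ give $\xi\sigma_{\rm SI}\gtrsim1.0\times10^{-47}\ \mathrm{cm}^2$. The floor alone is about 30% above the limit in Eq. (2), although this margin is not large compared with the neglected corrections.

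**Interference between Higgs bosons.** A light $H$ can cancel the SI amplitude, but it does not enter $\sigma^n_{\rm SD}$. Equations (4), (7) and (15) give, for any Higgs masses and mixing,

$$
\xi\,\sigma^n_{\rm SD}\ \ge\ 6.4\times10^{-45}\ \mathrm{cm}^2\;\cos^22\beta\left[\frac{\tilde\Delta/\mathrm{GeV}}{1+\tilde\Delta/2m_1}\right]^2 . \tag{17}
$$

This floor is almost independent of the neutralino mass. For example, every point in the region above with $\tan\beta\ge10$ and $\Delta\ge15$ GeV has $\xi\sigma^n_{\rm SD}>1.2\times10^{-42}\ \mathrm{cm}^2$. At any mass where the SD limit is below this value, the interference suggested in [5] cannot rescue such a splitting.

**Vanishing splitting.** The $b$ term constrains the gaugino masses even when $\Delta=0$. Take $m_1=1.1$ TeV, $\xi=1$ and the conditions of the middle column of Table 1, so that $\kappa<1.23\times10^{-3}$.

Equation (12) gives $b\le2k/(1-S)$, and with $k\le2\kappa$ this yields $B<6.2\times10^{-3}$. Equation (13) then gives $\varphi<0.066$. Repeating the first step with $k=(1+\varphi)\kappa$ gives $B<3.3\times10^{-3}$, and hence

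$$
|M_1|>1.3\ \mathrm{TeV},\qquad |M_2|>1.7\ \mathrm{TeV}. \tag{18}
$$

The scan in [8] finds the stronger limits 1.68 TeV and 2.30 TeV, for opposite-sign gaugino masses and a sub-MeV splitting. Equation (18) holds for every phase and every splitting.

**Future searches.** The discovery neutrino fog lies about a factor of six below Eq. (2) [5]. Reaching it would reduce each $c$ in Table 1 by a factor of $\sqrt6$. Under the conditions of the middle column, every point with $\Delta>1.2\ \mathrm{GeV}\,(\mathrm{TeV}/m_1)^{1/2}$ therefore lies above the fog. No such guarantee is possible for all splittings, since $\kappa\to0$ when both gauginos decouple.

## 3 Conclusion

We have derived a lower bound, Eq. (6), on the mixing parameter that controls neutralino direct detection. It is exact at tree level for arbitrary complex gaugino masses, and its coefficients cannot be improved. In the chargino co-annihilation region it gives Eq. (7), which depends only on the two lightest neutralino masses and $\tan\beta$.

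This replaces the sample-based coverage statement of [1] with an explicit criterion, and extends splitting limits of the kind found in [5] to all gaugino mass ratios, signs and phases. It also gives an SD floor that is unaffected by Higgs interference, and limits on the gaugino masses that persist at zero splitting.

The numerical limits depend on the assumed abundance and nucleon matrix elements. We have not bounded squark exchange or loop corrections, which can compete with the tree-level amplitude when the floor is small.

## References

[1] A. Kvellestad, for the GAMBIT Collaboration, *First SUSY results with GAMBIT*, arXiv:1710.02503.

[2] GAMBIT Collaboration, *A global fit of the MSSM with GAMBIT*, arXiv:1705.07917.

[3] LZ Collaboration, Phys. Rev. Lett. **135** (2025) 011802, arXiv:2410.17036.

[4] S. P. Martin, *Implications of purity constraints on light higgsinos*, arXiv:2403.19598.

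[5] S. P. Martin, *The curtain lowers on directly detectable higgsino dark matter*, arXiv:2412.08958.

[6] H. Baer, V. Barger and D. Sengupta, *Can blind spots save neutralino dark matter in natural supersymmetry models?*, arXiv:2607.05648.

[7] K. Hamaguchi, N. Nagata and G. Osaki, *Complementary probes of light higgsinos: electroweak precision measurements and dark matter direct detection*, arXiv:2606.31013.

[8] X. Wang, J. M. Yang, Y. Yue and Y. Zhang, *Probing LZ-motivated TeV higgsino dark matter through heavier sparticles at LHC*, arXiv:2610.16156.

[9] C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, *Prospects and blind spots for neutralino dark matter*, arXiv:1211.4873.

[10] P. Huang and C. E. M. Wagner, *Blind spots for neutralino dark matter in the MSSM with an intermediate $m_A$*, arXiv:1404.0392.

[11] T. Cohen, D. J. Phalen and A. Pierce, *On the correlation between the spin-independent and spin-dependent direct detection of dark matter*, arXiv:1001.3408.

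[12] N. Nagata and S. Shirai, *Higgsino dark matter in high-scale supersymmetry*, arXiv:1410.4549.

[13] C. Eckart, Phys. Rev. **36** (1930) 878.

[14] N. Arkani-Hamed, A. Delgado and G. F. Giudice, *The well-tempered neutralino*, arXiv:hep-ph/0601041.
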